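\documentclass[oneside,10pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\Lf}{\mathcal{L}_f}
\newcommand{\qnsl}{q_{\mathrm{nsl}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An $L^1$ proof of conditional decay]{An $L^1$ proof of the conditional appearance of decay for the non-cutoff Boltzmann equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

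\begin{document}

\begin{abstract}
We give a short proof of the theorem of Imbert and Loher on the generation of pointwise velocity decay for suitable weak sub-solutions of the non-cutoff Boltzmann equation in a bounded domain, under bounds on the mass, energy and entropy densities. The mass lying above a barrier satisfies a linear differential inequality, and Gr\"onwall's lemma forces it to vanish. No entropy production bound, Sobolev-type inequality or weighted interpolation is needed. We obtain the decay rate $q_*=d+1+\frac d{2s}\min(\gamma,0)$ for hard and moderately soft potentials, and we show by an explicit example that it is optimal for $\gamma\le0$. This rate equals or improves the one stated by Imbert and Loher, except in a range of soft potentials in dimension $d\ge3$. In that range, the example shows that the stated rate is too large and has to be replaced by $q_*$.
\end{abstract}

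\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation}

Let $d\ge2$, let $T\in(0,+\infty]$ and let $\Omega\subset\R^d$ be a bounded $C^1$ domain with outward unit normal $n$. We study non-negative sub-solutions $f=f(t,x,v)$ of
\begin{equation}\label{e:boltzmann}
(\partial_t+v\cdot\nabla_x)f=Q(f,f)\qquad\text{in }(0,T)\times\Omega\times\R^d,
\end{equation}
where
\[
Q(f,f)(v)=\iint_{\R^d\times\mathbb S^{d-1}}\big(f(v')f(v_*')-f(v)f(v_*)\big)\,|v-v_*|^\gamma\, b(\cos\theta)\dd\sigma\dd v_* .
\]
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v'_*=v+v_*-v'$, and $\theta\in[0,\pi]$ is the angle between $\sigma$ and $v-v_*$. Throughout,
\[
s\in(0,1),\qquad \nu:=\gamma+2s\in(0,2],
\]
and $b$ is a non-cutoff kernel of order $2s$. Since $Q(f,f)$ only depends on $b(\cos\theta)+b(-\cos\theta)$, we may use the normalisation of \cite{S,IL},
\[
b(\cos\theta)=\tilde b(\cos\theta)\,\big(\sin\tfrac\theta2\big)^{-(d-1)-2s}\big(\cos\tfrac\theta2\big)^{\nu+1},
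\]
in which $\tilde b$ lies between two positive constants.

Set $\Gamma_-=\{(x,v)\in\partial\Omega\times\R^d: v\cdot n(x)<0\}$ and
\[
\mathcal Mf(t,x,v)=c_\mu e^{-|v|^2}\int_{\R^d}f(t,x,w)\,(w\cdot n)_+\dd w,\qquad c_\mu^{-1}=\int_{\R^d}e^{-|w|^2}(w_1)_+\dd w .
\]
One of five conditions is imposed on $\Gamma_-$. Each of them enters the weak formulation only through a function $f_b\ge0$.
\begin{enumerate}[(i).]
\item {\sc In-flow}: $f=f_b$, with $f_b$ prescribed.
\item {\sc Bounce-back}: $f(v)=f(-v)$. We set $f_b=0$.
\item {\sc Specular reflection}: $f(v)=f(v-2(v\cdot n)n)$. We set $f_b=0$.
\item {\sc Diffuse reflection}: $f=\mathcal Mf$. We set $f_b=\mathcal Mf$.
\item {\sc Maxwell reflection}: the combination of (iii) and (iv) with weights $1-\iota(x)$ and $\iota(x)\in[0,1]$. We set $f_b=\iota\,\mathcal Mf$.
\end{enumerate}

\subsection{Hydrodynamical quantities}

Our standing hypothesis is that, for some positive constants $m_0$, $M_0$, $E_0$, $H_0$ and almost every $(t,x)$,
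\begin{equation}\label{e:hydro}
m_0\le\int_{\R^d}f\dd v\le M_0,\qquad\int_{\R^d}f|v|^2\dd v\le E_0,\qquad\int_{\R^d}f\ln f\dd v\le H_0 .
\end{equation}
Conditions (iv) and (v) involve the trace of $f$. As in \cite[Remark~1.7]{IL}, the upper bounds on mass and energy are then understood to hold for the trace too. For the weak solutions of \cite{OS} this is a consequence of Fatou's lemma, see \cite[Remark~2.1]{OS}. Hence
\begin{equation}\label{e:wall}
f_b\le c_\mu\sqrt{M_0E_0}\,e^{-|v|^2}\qquad\text{in cases (ii)--(v).}
\end{equation}

\subsection{The collision operator}

The Carleman representation of $Q$ (see \cite{S}) involves the kernel
\begin{equation}\label{e:kernel}
K_f(v,v+z)=\frac{2^{d-1}}{|z|^{d+2s}}\int_{u\perp z}f(v+u)\,|u|^{\nu+1}\,\tilde b(\cos\theta)\dd u,\qquad\tan\frac\theta2=\frac{|z|}{|u|}.
\end{equation}
This kernel is even in $z$, so the principal value of $\int(\phi(v')-\phi(v))K_f(v,v')\dd v'$ is
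\[
\Lf\phi(v):=\int_{\R^d}\Big(\frac{\phi(v+z)+\phi(v-z)}2-\phi(v)\Big)K_f(v,v+z)\dd z .
\]
The cancellation lemma \cite{ADVW,S} states that
\begin{equation}\label{e:cancel}
\int_{\R^d}\big(K_f(v,v')-K_f(v',v)\big)\dd v'=c_b\,(f*|\cdot|^\gamma)(v),\qquad c_b=\int_{\mathbb S^{d-1}}\Big(\big(\cos\tfrac\theta2\big)^{-d-\gamma}-1\Big)b\dd\sigma>0 .
\end{equation}
It also holds with $b\un_{\{\theta>\eps\}}$ in place of $b$. It gives $Q(f,f)=\Lf f+c_b(f*|\cdot|^\gamma)f$.

\subsection{Suitable weak sub-solutions}

We use the notion of sub-solution of Imbert and Loher. A prime on a function denotes its value at $v'$.

\begin{definition}[Suitable weak sub-solutions, {\cite[Definition~1.1]{IL}}]\label{d:suitable}
A function $f\ge0$ satisfying \eqref{e:hydro} is a \emph{suitable weak sub-solution} of \eqref{e:boltzmann} if the following holds. Let $a>0$, and let $A\colon(0,T)\times\R^d\to(0,\infty)$ have bounded continuous derivatives $\partial_tA$ and $D^2_vA$. Put $U=A+a$, $S=S(t,x)=\{v:f>U\}$ and
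\[
\mathcal D(v,v')=\un_S(v)\,(U'-f')_++\un_{\R^d\setminus S}(v)\,(f'-U')_+ .
\]
Then, in the sense of distributions on $(0,T)$,
\begin{multline}\label{e:suitable}
\frac{\mathrm d}{\mathrm dt}\iint_{\Omega\times\R^d}(f-U)_+\dd v\dd x+\iiint_{\Omega\times\R^{2d}}\mathcal D\,K_f\dd v'\dd v\dd x\\
\le\int_\Omega\int_S\Big(c_bU(f*|\cdot|^\gamma)+\Lf U-\partial_tU\Big)\dd v\dd x+\iint_{\Gamma_-}(f_b-U)_+|v\cdot n| .
\end{multline}
\end{definition}

\begin{remark}[Change of notation]
In \cite{IL} this inequality is written with $\varphi_a(r)=(r-a)_+$, and its left hand side has two dissipation terms. Their integrands add up to $\mathcal D$. Indeed, the sum is $(a-(f'-A')_+)_++(A'-f')_+=(U'-f')_+$ for $v\in S$, and it is $((f'-A')_+-a)_+=(f'-U')_+$ for $v\notin S$. The other terms match because $\varphi_a(f-A)=(f-U)_+$, $\dot\varphi_a(f-A)=\un_S$, and the function denoted there by $\Phi_a(f-A)$ is $a\un_S$.
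\end{remark}

\subsection{Main result}

Let
\[
q_*:=d+1+\frac d{2s}\min(\gamma,0).
\]

\begin{theorem}[Conditional decay estimates]\label{t:decay}
Let $s\in(0,1)$, $0<\gamma+2s\le2$ and $q\in[0,q_*]$. Let $f$ be a suitable weak sub-solution of \eqref{e:boltzmann} satisfying \eqref{e:hydro}, with any of the boundary conditions {\rm(i)--(v)}. In case {\rm(i)}, suppose that $f_b\le C_b(1+t^{-\frac d{2s}})\br v^{-q}$ almost everywhere. Then
\begin{equation}\label{e:decay}
f(t,x,v)\le C\big(1+t^{-\frac d{2s}}\big)\br v^{-q}\qquad\text{a.e. in }(0,T)\times\Omega\times\R^d .
\end{equation}
The constant $C$ depends only on $d,s,\gamma,b,m_0,M_0,E_0,H_0$, and on $C_b$ in case {\rm(i)}.
\end{theorem}

\begin{remark}[Assumptions]
The theorem of Imbert and Loher \cite[Theorem~1.6]{IL} requires in addition that $\gamma+2s\le1$ and that the entropy production
\[
D(f)=\frac12\iiint\big(ff_*-f'f_*'\big)\ln\frac{ff_*}{f'f'_*}\;|v-v_*|^\gamma\, b\dd\sigma\dd v_*\dd v
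\]
belong to $L^1((0,T)\times\Omega)$. We need neither. The dependence of $C$ on $H_0$ is not listed in their statement, but it is present in their proof. It cannot be avoided, as centred Maxwellians of unit mass and small temperature show.
\end{remark}

The second result says that $q_*$ is the exact threshold when $\gamma\le0$.

\begin{theorem}[Optimality of the exponent]\label{t:optimal}
Let $-2s<\gamma\le0$ and $T=1$. There are positive constants $m_0$, $M_0$, $E_0$, $H_0$, $c$ with the following property. For each $V\ge2$ there is a suitable weak sub-solution $f$, with $f_b=0$, which satisfies \eqref{e:hydro} and $D(f)\in L^1((0,1)\times\Omega)$, and such that
\[
\operatorname*{ess\,sup}_{t,x,v}\ \frac{f(t,x,v)\br v^q}{1+t^{-\frac d{2s}}}\ \ge\ c\,V^{q-q_*}\qquad\text{for all }q\ge0 .
\]
In particular, Theorem~\ref{t:decay} fails for every $q>q_*$, even if $D(f)$ is assumed to be integrable.
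\end{theorem}

These sub-solutions are independent of $x$ and even in $v$, so they obey the bounce-back condition. The boundary term in \eqref{e:suitable} is non-negative, so they satisfy Definition~\ref{d:suitable} in all five cases.

\begin{remark}[Comparison with the exponent of Imbert and Loher]\label{r:compare}
In \cite[Theorem~1.6]{IL}, the bound \eqref{e:decay} is asserted for $q\in[0,\qnsl]$. If $\gamma\ge-\frac{2sd}{d+2s}$, then $\qnsl=q_*$. Otherwise,
\[
\qnsl=d+1-\frac{d(2-\gamma)}{d+2s}=q_*+\frac{d\,(d|\gamma|-4s)}{2s(d+2s)} .
\]
So $\qnsl\le q_*$, and Theorem~\ref{t:decay} contains their whole statement, unless
\begin{equation}\label{e:range}
-2s<\gamma<-\max\Big(\frac{4s}d,\frac{2sd}{d+2s}\Big).
\end{equation}
This range is empty if $d=2$. In the range \eqref{e:range} one has $\qnsl>q_*$. For instance, $d=3$, $s=\frac12$ and $\gamma=-0.9$ give $\qnsl=1.825$ and $q_*=1.3$. \emph{For $q\in(q_*,\qnsl]$ we do not prove the printed statement, because it is false by Theorem~\ref{t:optimal}.} Thus Theorem~\ref{t:decay} covers every case of \cite[Theorem~1.6]{IL} that is true.

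The discrepancy appears to be a slip in the formula for $\qnsl$. The comments in \cite[\S1.6]{IL} describe that exponent as weaker than $q_*$, and the inequality $\qnsl\le q_*$ is used in the proof of \cite[Lemma~8.1]{IL}. All our references to \cite{IL} are to the arXiv version.
\end{remark}

\subsection{Comments}

\paragraph{\sc Main ideas.}
The proof in \cite{IL} integrates \eqref{e:suitable} with respect to $a$ in order to follow a truncated $L^{1+2s/d}$ norm of $(f-A)_+$. For soft potentials, the term containing $f*|\cdot|^\gamma$ is cut into four pieces, which are absorbed by means of several coercivity estimates and weighted interpolation. A truncation error is then removed thanks to the entropy production.

We keep $a$ fixed and follow the mass $m(t)=\iint(f-U)_+$ above the barrier $U=\ma(t)\br v^{-q}+a$. The dissipation dominates, pointwise on $S$, every error term but one. The exception is the interaction of the barrier with the excess $(f-U)_+$ when $\gamma<0$. \emph{This term does not have to be absorbed.} Since $U=\min(f,U)$ on $S$, moving the convolution to the other factor gives
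\[
\int_SU\,\big((f-U)_+*|\cdot|^\gamma\big)\dd v\le\int(f-U)_+\,\big(\min(f,U)*|\cdot|^\gamma\big)\dd v\lesssim\ma^{\frac{|\gamma|}d}\int(f-U)_+\dd v .
\]
For $\ma\sim t^{-d/2s}$, the coefficient behaves like $t^{-|\gamma|/2s}$. It is integrable at $t=0$ exactly when $\gamma+2s>0$. The entropy bound gives $m(0^+)=0$, and Gr\"onwall's lemma yields $m=0$.

\medskip
\paragraph{\sc What is used.}
The proof of Theorem~\ref{t:decay} occupies Sections~\ref{s:prelim}--\ref{s:proof}. It relies only on Definition~\ref{d:suitable}, on formula \eqref{e:kernel} and on the bounds \eqref{e:hydro}--\eqref{e:wall}. Every estimate on the kernel is proved below. Section~\ref{s:counter} is not needed for Theorem~\ref{t:decay}.

\subsection{Review of literature}

\paragraph{\sc Pointwise bounds and decay.}
Silvestre \cite{S} obtained $L^\infty$ bounds under \eqref{e:hydro} for classical solutions, by evaluating the equation at a first contact point with a barrier. Imbert, Mouhot and Silvestre \cite{IMS} extended this method to decay in $v$ on the torus, and the exponent $q_*$ is theirs. For related results on classical solutions, see \cite{CS,HST,GHS}. Weak solutions in a domain were treated by Ouyang and Silvestre \cite{OS} for $q=0$, through an $L^2$ estimate, and then by Imbert and Loher \cite{IL}. Definition~\ref{d:suitable} descends from the work of Golse, Imbert and Silvestre \cite{GIS}.

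\medskip
\paragraph{\sc Origin of the ingredients.}
Comparing a solution with a barrier through the $L^1$ norm of a positive part is classical for conservation laws \cite{K}. Gamba, Panferov and Villani \cite{GPV} used such a comparison principle for the Boltzmann equation with cutoff. The barrier is the one of \cite{IMS,IL}. The coercive term that we keep is the ``good extra term'' of \cite{CCV,OS,IL}. Proposition~\ref{p:good}, Lemma~\ref{l:barrier} and the bound \eqref{e:conv} are versions of Proposition~4.4, Lemma~5.1 and Lemma~7.1 of \cite{IL}, which have antecedents in \cite{S,IMS}. The weight $k$ in the proof of Proposition~\ref{p:good} comes from Silvestre's construction of the cone of non-degeneracy \cite[Lemma~4.8]{S}. The polynomial background in Section~\ref{s:counter} is the lower barrier of \cite[Lemma~9.1]{IL}. To our knowledge, the new points are the closing of the estimate in $L^1$, by Lemma~\ref{l:reaction} and Gr\"onwall's lemma, and Theorem~\ref{t:optimal}.

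\subsection{Notation}

We write $\br v=(1+|v|^2)^{1/2}$ and $r_\pm=\max(\pm r,0)$. Thus $\gamma=\gamma_+-\gamma_-$, with $\gamma_+<2$ and $\gamma_-<2s<d$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\gtrsim$, depend only on $d,s,\gamma,b$ and the bounds in \eqref{e:hydro}, unless stated otherwise. In Sections~\ref{s:prelim}--\ref{s:errors} the point $(t,x)$ is frozen, and $f=f(v)\ge0$ satisfies \eqref{e:hydro}.

\section{Preliminaries}\label{s:prelim}

We use three elementary facts repeatedly. The function $\br\cdot$ is $1$-Lipschitz. One has $|v-w|\le\br v\br w$. The integral of $\br\cdot^{-d}$ over an affine hyperplane is bounded by a dimensional constant.

\subsection{The collision kernel}

For $F\ge0$ we have
\begin{equation}\label{e:fubini}
\int_{\R^d}\int_{u\perp z}F(z,u)\dd u\,\frac{\mathrm dz}{|z|}=\int_{\R^d}\int_{z\perp u}F(z,u)\dd z\,\frac{\mathrm du}{|u|},
\end{equation}
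since both sides integrate $F$ against the measure $\delta(z\cdot u)\dd z\dd u$. With $w=v+u$, formula \eqref{e:kernel} therefore gives, for $\phi\ge0$,
\begin{equation}\label{e:planes}
\int_{\R^d}\phi(z)K_f(v,v+z)\dd z\lesssim\int_{\R^d}f(w)|v-w|^\nu\int_{z\perp v-w}\frac{\phi(z)}{|z|^{d-1+2s}}\dd z\dd w .
\end{equation}
If $\phi(z)=\min(1,|z|^2/r^2)$, the inner integral equals $Cr^{-2s}$. As $\nu\le2$, we deduce
\begin{equation}\label{e:upper}
\int_{\R^d}\min\Big(1,\frac{|z|^2}{r^2}\Big)K_f(v,v+z)\dd z\lesssim(M_0+E_0)\,r^{-2s}\br v^\nu\qquad\text{for all }r>0 .
\end{equation}
The implicit constants in \eqref{e:planes} and \eqref{e:upper} depend only on $d,s,b$.

\subsection{Uniform integrability}

The entropy bound is used only through the next lemma.

\begin{lemma}[Mass above a high barrier]\label{l:tail}
For every $\lambda>1$,
\[
\int_{\{f>\lambda\br v^{-d-3}\}}f\dd v\le\frac C{\ln\lambda}.
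\]
\end{lemma}

\begin{proof}
The inequality $f\ln(e^{-|v|^2}/f)\le e^{-|v|^2}$ gives $f(\ln f)_-\le f|v|^2+e^{-|v|^2}$. Hence $\int f(\ln f)_+\le H_0+E_0+\pi^{d/2}$. On the domain of integration, $\ln\lambda\le(\ln f)_++(d+3)|v|^2$. Multiply this by $f$ and integrate.
\end{proof}

\section{Coercivity estimate}\label{s:good}

Mass and energy do not allow $f$ to fill the region below a high barrier. This produces dissipation at every velocity.

\begin{proposition}[The good extra term]\label{p:good}
There are constants $a_0,c>0$ such that, for $q\in[0,q_*]$, $\ma\ge a_0$, $a\ge0$ and $U=\ma\br\cdot^{-q}+a$,
\[
\int_{\R^d}(U'-f')_+K_f(v,v')\dd v'\ge c\,\ma^{\frac{2s}d}\br v^{\gamma_+}U(v)\qquad\text{for all }v\in\R^d .
\]
\end{proposition}

\begin{proof}
{\sc Step 1. A bounded weight below the kernel.}
By Lemma~\ref{l:tail} we can fix a constant $L$ such that $g:=f\un_{\{f\le L\br\cdot^{-d-3}\}}$ has mass at least $m_0/2$. Fix $v$ and set
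\[
k(z)=\int_{u\perp z}g(v+u)|u|^{\nu+1}\dd u,\qquad\text{so that}\qquad K_f(v,v+z)\gtrsim|z|^{-d-2s}k(z).
\]
We claim that
\begin{equation}\label{e:k}
k\lesssim\br v^{\nu+1}\qquad\text{and}\qquad\int_{|z|<R}k(z)\dd z\gtrsim R^d\br v^\nu\quad\text{for all }R>0 .
\end{equation}
The first bound follows by integrating $g(w)|v-w|^{\nu+1}\le L\br v^{\nu+1}\br w^{-d}$ over a hyperplane. For the second, \eqref{e:fubini} gives
\[
\int_{|z|<R}k(z)\dd z=c_d\,R^d\int_{\R^d}g(w)|v-w|^\nu\dd w
\]
with a dimensional constant $c_d>0$. If $\eta\le\frac12$, then $g\lesssim\br v^{-d}$ on the ball $\{|w-v|\le\eta\br v\}$. So $g$ has mass at most $C\eta^d$ in this ball. Fix $\eta$ with $C\eta^d\le m_0/4$. The last integral is then at least $\frac{m_0}4\eta^\nu\br v^\nu$, which proves \eqref{e:k}.

\smallskip
{\sc Step 2. Choice of the radius.}
Let $R\le\br v/2$. For $|z|<R$ we have $\frac12\br v\le\br{v+z}\le2\br v$. Consequently $U(v+z)\ge2^{-d-1}U(v)$, and $\int_{|z|<R}f(v+z)\dd z\lesssim\br v^{-2}$. Using \eqref{e:k}, we find constants $c_1,C_1>0$ such that
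\begin{align*}
\int_{\R^d}(U'-f')_+K_f(v,v')\dd v'&\ge cR^{-d-2s}\int_{|z|<R}(U-f)(v+z)\,k(z)\dd z\\
&\ge c_1R^{-d-2s}\br v^\nu\big(U(v)R^d-C_1\br v^{-1}\big).
\end{align*}
Take $R^d=2C_1\ma^{-1}\br v^{q-1}$. Since $q\le d+1$, the condition $R\le\br v/2$ holds as soon as $\ma\ge a_0:=2^{d+1}C_1$. With this choice $U(v)R^d\ge2C_1\br v^{-1}$, so the right hand side is at least
\[
\frac{c_1}2R^{-2s}\br v^\nu U(v)=c\,\ma^{\frac{2s}d}\br v^{\gamma+\frac{2s}d(d+1-q)}U(v).
\]
Finally, $q\le q_*$ means exactly that $\gamma+\frac{2s}d(d+1-q)\ge\gamma_+$.
\end{proof}

\section{Error terms}\label{s:errors}

\subsection{The velocity dependence of the barrier}

\begin{lemma}[Action of the kernel on the barrier]\label{l:barrier}
Let $\Psi=\br\cdot^{-q}$. If $q\in[0,d+1]$, then $|\Lf\Psi|\le C\br v^\gamma\Psi$. For every $q\ge0$, one has $\Lf\Psi\ge-C_q\br v^\gamma\Psi$, where $C_q$ depends only on $q,d,s,b,M_0,E_0$.
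\end{lemma}

\begin{proof}
Fix $v$. We isolate the jumps to much smaller velocities by writing
\[
\Psi(v+z)-\Psi(v)=\rho(z)+J(z),\qquad J(z):=\Psi(v+z)\,\un_{\{\br{v+z}<\br v/2\}}\ge0 .
\]
If $|z|\le\br v/2$, then $J(\pm z)=0$, and Taylor's formula gives $|\rho(z)+\rho(-z)|\le C_q\Psi(v)|z|^2/\br v^2$. For all $z$ we have $|\rho(z)|\le2^q\Psi(v)$. Hence \eqref{e:upper}, with $r=\br v$, yields
\[
\Big|\Lf\Psi(v)-\int_{\R^d}J(z)K_f(v,v+z)\dd z\Big|\le C_q\br v^\gamma\Psi(v),
\]
where $C_q$ is bounded for $q\le d+1$. This proves the second assertion.

Assume now that $q\le d+1$. We bound the remaining integral with \eqref{e:planes}. Where $J(z)\ne0$, we have $|z|\ge\br v/2$ and $J(z)\le\br v^{d+1-q}\br{v+z}^{-d-1}$. Therefore
\[
\int_{z\perp v-w}\frac{J(z)}{|z|^{d-1+2s}}\dd z\lesssim\br v^{-(d-1)-2s}\br v^{d+1-q}=\br v^{2-2s-q}.
\]
Moreover, $z\perp v-w$ implies the energy identity $|v+z|^2+|w|^2=|v|^2+|w+z|^2$. So the integral above vanishes unless $\br w\ge\br v/2$. For such $w$,
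\[
|v-w|^\nu\lesssim\br w^\nu\lesssim\br v^{\nu-2}\br w^2 .
\]
We conclude that $\int J(z)K_f(v,v+z)\dd z\lesssim\br v^{\nu-2}\br v^{2-2s-q}=\br v^\gamma\Psi(v)$.
\end{proof}

\subsection{The reaction term}

\begin{lemma}[Linear bound on the reaction term]\label{l:reaction}
Let $0\le U\le\lambda$ and $S=\{f>U\}$. Then
\[
\int_SU\,(f*|\cdot|^\gamma)\dd v\lesssim\lambda^{\frac{\gamma_-}d}\Big(\int_S\br v^{\gamma_+}U\dd v+\int_{\R^d}(f-U)_+\dd v\Big).
\]
\end{lemma}

\begin{proof}
If $\gamma\ge0$, then $f*|\cdot|^\gamma\lesssim\br v^\gamma$ and the claim follows. Let $\gamma<0$ and $W=\min(f,U)*|\cdot|^\gamma$. Splitting the convolution at the radius $r=\lambda^{-1/d}$, we get
\begin{equation}\label{e:conv}
W\le C\lambda r^{d+\gamma}+M_0r^\gamma\lesssim\lambda^{\frac{\gamma_-}d}.
\end{equation}
Now $f=\min(f,U)+(f-U)_+$ and $U\un_S\le\min(f,U)$. Since $|\cdot|^\gamma$ is even, Tonelli's theorem gives
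\[
\int_SU(f*|\cdot|^\gamma)\dd v=\int_SUW\dd v+\int_SU\big((f-U)_+*|\cdot|^\gamma\big)\dd v\le\int_SUW\dd v+\int_{\R^d}(f-U)_+W\dd v .
\]
It remains to insert \eqref{e:conv}.
\end{proof}

\section{Proof of the decay estimate}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
Let $a\in(0,1)$, and let $a_*\ge\max(2,a_0)$ be a constant to be fixed independently of $a$. Set
\[
\ma(t)=a_*\big(1+t^{-\frac d{2s}}\big),\qquad U(t,v)=\ma(t)\br v^{-q}+a,\qquad m(t)=\iint_{\Omega\times\R^d}(f-U)_+\dd v\dd x .
\]
Inequality \eqref{e:suitable} holds for this $U$. Indeed, a test function on $(0,T)$ vanishes near $t=0$, and there $\ma$ can be modified so as to have a bounded derivative. By \eqref{e:wall}, or by the assumption on $f_b$ in case (i), we have $f_b\le U$ if $a_*$ is large enough. The boundary term then vanishes.

\smallskip
{\sc Step 1. A linear differential inequality.}
Consider
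\[
N(t)=\int_\Omega\int_S\br v^{\gamma_+}U\dd v\dd x .
\]
It is at most $|\Omega|(M_0+E_0)$, because $U<f$ on $S$. The terms of \eqref{e:suitable} are estimated as follows.
\begin{itemize}
\item The dissipation is at least $c\,\ma^{2s/d}N$, by Proposition~\ref{p:good}.
\item The term with $\Lf U=\ma\,\Lf\br\cdot^{-q}$ is at most $CN$, by Lemma~\ref{l:barrier}.
\item The reaction term is at most $C\ma^{\gamma_-/d}(N+m)$, by Lemma~\ref{l:reaction} with $\lambda=2\ma$.
\item We have $-\partial_tU\le\frac d{2st}U$ and $\frac1t\le(\ma/a_*)^{2s/d}$. So the term with $\partial_tU$ is at most $C(\ma/a_*)^{2s/d}N$.
\end{itemize}
Since $\ma\ge a_*\ge1$ and $\gamma_-<2s$, these bounds add up to
\[
\frac{\mathrm dm}{\mathrm dt}\le C\ma^{\frac{\gamma_-}d}m+\Big(Ca_*^{-\frac{2s-\gamma_-}d}-c\Big)\ma^{\frac{2s}d}N .
\]
We fix $a_*$ so large that the bracket is negative. Then, in the sense of distributions on $(0,T)$,
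\begin{equation}\label{e:gronwall}
\frac{\mathrm dm}{\mathrm dt}\le\omega\,m,\qquad\omega(t):=C\ma(t)^{\frac{\gamma_-}d}.
\end{equation}

\smallskip
{\sc Step 2. Conclusion.}
The function $\omega$ is smooth on $(0,\infty)$. It is $O(t^{-\gamma_-/2s})$ as $t\to0$, hence integrable at $0$. By \eqref{e:gronwall}, the non-negative function $m(t)\exp(-\int_0^t\omega)$ agrees almost everywhere with a non-increasing one. On the other hand, $S\subset\{f>\ma\br v^{-d-3}\}$, so Lemma~\ref{l:tail} gives
\[
m(t)\le\frac{C|\Omega|}{\ln\ma(t)}\quad\text{for a.e. }t,
\]
and the right hand side tends to $0$ as $t\to0$. Hence $m=0$, that is, $f\le\ma(t)\br v^{-q}+a$ almost everywhere. Letting $a\to0$ along a sequence gives \eqref{e:decay} with $C=a_*$.
\end{proof}

\section{Counterexample to faster decay for soft potentials}\label{s:counter}

This section proves Theorem~\ref{t:optimal}. The energy bound allows a mass $V^{-2}$ at speed $V$. We place it in an ellipsoid of thickness $V^{-1}$ in the radial direction and of size $1$ in the other directions. The resulting bump has height $V^{-1}$, and we show that it survives for a time of order $V^{-\nu}$.

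\begin{proof}[Proof of Theorem~\ref{t:optimal}]
Let $Pz=(Vz_1,z_2,\dots,z_d)$, and let $\beta,\Lambda\ge1$ be chosen below. For $t\in(0,1)$, define
\begin{gather*}
p(t,v)=1-\Lambda t-|P(v-Ve_1)|^2,\qquad h=V^{-1}p_+^3,\\
f(t,v)=e^{-\beta t}\br v^{-d-4}+h(t,v)+h(t,-v).
\end{gather*}
The function $h$ is $C^2$, is supported in $\{|v-Ve_1|\le1\}$, and has mass $O(V^{-2})$. Also $f\le2$. So the three upper bounds in \eqref{e:hydro} hold with constants independent of $V$, $\beta$ and $\Lambda$.

\smallskip
{\sc Step 1. The inequality $\partial_tf\le\Lf f$.}
We treat the three terms of $f$ separately. Since $\gamma\le0$, Lemma~\ref{l:barrier} provides $\beta$, independent of $V$ and $\Lambda$, such that $\Lf\br\cdot^{-d-4}\ge-\beta\br\cdot^{-d-4}$. This settles the first term. It also makes the lower bound on the mass independent of $V$.

The average of $p(t,v+z)$ and $p(t,v-z)$ is $p-|Pz|^2$. The convexity of $r\mapsto r_+^3$ and the bound $p\le1$ thus give
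\[
\frac{h(t,v+z)+h(t,v-z)}2-h(t,v)\ge\frac{(p-|Pz|^2)_+^3-p_+^3}V\ge-\frac{3p_+^2}V\min(1,|Pz|^2).
\]
Since $\partial_th=-3\Lambda p_+^2/V$, we have $\partial_th\le\Lf h$ provided that
\begin{equation}\label{e:rate}
\int_{\R^d}\min(1,|Pz|^2)K_f(v,v+z)\dd z\le\Lambda\qquad\text{whenever }|v-Ve_1|\le1 .
\end{equation}
For such $v$ and for $z\perp v-w$, we have $Vz_1=z\cdot(Ve_1-v)+z\cdot w$. Hence $|Pz|\le3\br w|z|$. By \eqref{e:planes}, the left hand side of \eqref{e:rate} is at most
\[
C\int_{\R^d}f(t,w)|v-w|^\nu\br w^{2s}\dd w\le C_0V^\nu,
\]
with $C_0\ge1$ independent of $V$ and $\Lambda$. In the last inequality we used $|v-w|\le4V$ and the energy bound for the two bumps. For the first term of $f$ we used $|v-w|\le3V\br w$ and $\nu+2s<4$. We take $\Lambda=C_0V^\nu$. The term $h(t,-v)$ is handled by symmetry, since $f$ is even.

\smallskip
{\sc Step 2. The function $f$ is a suitable weak sub-solution.}
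Let $U,S,\mathcal D$ be as in Definition~\ref{d:suitable}, and let $u=f-U$. Since $U\ge a$, the set $S$ stays in a fixed ball. By considering $v\in S$ and $v\notin S$ in turn, one checks that
\[
\un_S(v)(f'-f)+\mathcal D(v,v')=(u'_+-u_+)+\un_S(v)(U'-U).
\]
We integrate this identity against the kernel $K_f^\eps$ associated with $b\un_{\{\theta>\eps\}}$. This kernel is even in $z$ and increases to $K_f$ as $\eps\to0$. By \eqref{e:fubini} it satisfies $\int K^\eps_f(v,v')\dd v'\le C_\eps\, f*|\cdot|^\gamma$, which is bounded. By \eqref{e:cancel}, the integral of $u'_+-u_+$ is non-positive.

Now let $\eps\to0$. We use monotone convergence for $\mathcal D$, and dominated convergence with \eqref{e:upper} for the second differences of $f$. For $v\in S$, the second differences of $U$ are bounded below by a negative multiple of $\min(1,|z|^2)$. So \eqref{e:upper} and monotone convergence apply to them, with a limit in $(-\infty,+\infty]$. We obtain
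\[
\int_S\Lf f\dd v+\iint\mathcal D\,K_f\dd v'\dd v\le\int_S\Lf U\dd v .
\]
The function $t\mapsto\int u_+\dd v$ is Lipschitz, with derivative $\int_S(\partial_tf-\partial_tU)\dd v$ almost everywhere. Step 1 therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\int u_+\dd v+\iint\mathcal D\,K_f\dd v'\dd v\le\int_S(\Lf U-\partial_tU)\dd v .
\]
After multiplication by $|\Omega|$ this implies \eqref{e:suitable}, because the remaining terms on its right hand side are non-negative.

\smallskip
{\sc Step 3. The entropy production is bounded.}
For fixed $V$, the function $\ln f$ is Lipschitz in $v$ with a constant $L_V$ that is uniform in $t\in(0,1)$. We have $|v'-v|=|v'_*-v_*|=|v-v_*|\sin\frac\theta2$, and $(X-Y)\ln\frac XY\le(X+Y)\ln^2\frac XY$ for $X,Y>0$. Exchanging pre- and post-collisional velocities, we get
\[
D(f)\le4L_V^2\iint ff_*|v-v_*|^{\gamma+2}\dd v_*\dd v\int_{\mathbb S^{d-1}}b\,\sin^2\tfrac\theta2\dd\sigma .
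\]
This is bounded in $t$, since $0<\gamma+2\le2$ and $s<1$.

\smallskip
{\sc Step 4. Conclusion.}
Take $t=1/(2\Lambda)$ and $v=Ve_1$. Then $f\ge1/(8V)$, while $1+t^{-d/2s}\lesssim V^{d\nu/2s}=V^{q_*-1}$. So $f\br v^q/(1+t^{-d/2s})\gtrsim V^{q-q_*}$ at this point. As $f$ is continuous, the essential supremum obeys the same bound.
\end{proof}

\end{document}
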